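\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{A short proof of global existence for radially homogeneous solutions of the 2D inhomogeneous incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suleiman recently proved that the 2D inhomogeneous incompressible Euler equations are locally well-posed in scale-invariant H\"older spaces of $m$-fold symmetric functions, and that a class of large $0$-homogeneous data gives global solutions. We give short proofs of both results under weaker hypotheses. For the local theory, one differential inequality for the Dirichlet energy replaces quasiconformal mappings, a blow-up argument and the method of continuity. For the global theory, we show that the pressure is nonpositive. The curl of the momentum and the density-weighted vorticity then move in opposite directions along every trajectory, which bounds the velocity profile uniformly in time. The argument needs no condition on the monotonicity of the density or on the support of its derivative. In particular, it proves Suleiman's conjecture that the support condition can be dropped.
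\end{abstract}

\section{Introduction}
We study the equations
\begin{equation}\label{eq:euler}
\begin{rcases}
\partial_t\rho+u\cdot\nabla\rho=0\\
\rho(\partial_tu+u\cdot\nabla u)+\nabla p=0\\
\nabla\cdot u=0
\end{rcases}
\end{equation}
for an ideal fluid in $\RR^2$ with velocity $u$, pressure $p$, and a density $\rho$ lying between two positive constants. For constant $\rho$, global regularity goes back to Wolibner \cite{W}. For variable $\rho$ there are local theories and continuation criteria, see \cite{D,DF,Fa}, but global regularity for general data is open. Global solutions exist near the Couette flow \cite{CWZZ}, while singularities can form in the presence of a force \cite{CLM}. Suleiman \cite{S} found a class of global solutions with no smallness assumption. Our purpose is to give a much shorter route to that theorem and to the local theory on which it rests.

\subsection{Earlier work under discrete rotational symmetry}
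A function is \emph{$m$-fold symmetric} if it is invariant under the rotation by $2\pi/m$. For constant density and $m\ge3$, Elgindi and Jeong \cite{EJ} showed that this symmetry can take the place of decay at infinity. They introduced the spaces used below and reduced the motion of a $0$-homogeneous vorticity to an equation on the circle. Its long-time behavior was described by Elgindi, Murray and Said \cite{EMS}.

The extension to variable density in \cite{S} has two parts. The elliptic problem for the stream function is solved using the measurable Riemann mapping theorem, Sto\"ilow factorization, a compactness argument and the method of continuity from the result of \cite{EJ}. Global existence is then obtained from pointwise bounds for a Sturm--Liouville Green's function, a separate local theory on the circle, a weighted $L^1$ estimate, and the analysis of an arc on which the density is constant. None of these steps is needed here, and we use no result from \cite{S}, \cite{EJ} or \cite{EMS}.

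\subsection{Notation and function spaces}
Fix $\gamma\in(0,1)$. Let $(r,\theta)$ be polar coordinates and let $s=\log r$, so that $(s,\theta)$ identifies $\RR^2\setminus\{0\}$ with the cylinder $\Sigma=\RR\times\Sone$. The space $\mathring C^{k,\gamma}$ of \cite{EJ,S} may be normed by any one of
\begin{equation}\label{eq:norms}
\sum_{j\le k}\big\||x|^j\nabla^jf\big\|_{L^\infty}+\big[|x|^{k+\gamma}\nabla^kf\big]_{C^\gamma},
\qquad
\sup_{\lambda>0}\|f(\lambda\,\cdot)\|_{C^{k,\gamma}(A)},
\qquad
\|f\|_k:=\|f\|_{C^{k,\gamma}(\Sigma)},
\end{equation}
where $A=\{1\le|x|\le2\}$. These norms are equivalent: they are invariant under dilations and comparable on $A$, and pairs of points with $|x-y|\ge\frac14\max\{|x|,|y|\}$ are controlled by the sup norms. We use the third, so the usual product and interpolation inequalities apply. A function of $\theta$ alone lies in $\mathring C^{k,\gamma}$ exactly when it lies in $C^{k,\gamma}(\Sone)$.

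A subscript $m$ on a space indicates $m$-fold symmetry. We write $\alpha(\rho)=\sup\rho/\inf\rho$, $f_\pm=\max\{\pm f,0\}$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $B_r=\{|x|<r\}$. A prime on a function of $(t,\theta)$ denotes $\partial_\theta$.

\subsection{Formulation and main results}
As in \cite{Fa,S}, we take the curl of the momentum, $\Omega=\nabla^\perp\cdot(\rho u)$, as an unknown. The system becomes
\begin{equation}\label{eq:vort}
\begin{rcases}
\partial_t\rho+u\cdot\nabla\rho=0\\
\partial_t\Omega+u\cdot\nabla\Omega=\frac12\nabla|u|^2\cdot\nabla^\perp\rho\\
u=\nabla^\perp\psi,\qquad\nabla\cdot(\rho\nabla\psi)=\Omega.
\end{rcases}
\end{equation}
The first two equations are imposed for $x\ne0$, and $\psi$ is selected by the following theorem.

\begin{theorem}\label{thm:ell}
Let $k\ge0$, $\rho\in\mathring C_m^{k+1,\gamma}$ and $f\in\mathring C_m^{k,\gamma}$. Assume that $0<c_0\le\rho\le c_1$ and $m>2\sqrt{c_1/c_0}$. Then $\nabla\cdot(\rho\nabla\psi)=f$ has exactly one $m$-fold symmetric weak solution in $\RR^2$ for which $\psi/|x|^2$ and $\nabla\psi/|x|$ are bounded. It satisfies
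\begin{equation}\label{eq:ell}
\big\||x|^{-2}\psi\big\|_{k+2}\le C\|f\|_k,
\end{equation}
and hence $\|\nabla^2\psi\|_k\le C\|f\|_k$. The constant depends only on $k,\gamma,m,c_0,c_1$ and an upper bound for $\|\rho\|_{k+1}$.
\end{theorem}

\begin{theorem}\label{thm:lwp}
Let $\Omega_0\in\mathring C_m^{1,\gamma}$ and $\rho_0\in\mathring C_m^{2,\gamma}$, with $\inf\rho_0>0$ and $m>2\sqrt{\alpha(\rho_0)}$. There is a time $T>0$, depending only on $\gamma$, $m$, $\inf\rho_0$, $\sup\rho_0$ and an upper bound for $\|\rho_0\|_2+\|\Omega_0\|_1$, such that \eqref{eq:vort} has a solution with these data satisfying
\begin{equation}\label{eq:class}
(\rho,\Omega)\in L^\infty\big(0,T;\mathring C_m^{2,\gamma}\times\mathring C_m^{1,\gamma}\big)\cap C\big([0,T];\mathring C_m^{2,\beta}\times\mathring C_m^{1,\beta}\big)\quad\text{for all }0<\beta<\gamma.
\end{equation}
Solutions in this class are unique on any time interval.
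\end{theorem}

These statements contain \cite[Theorems 1.4 and 1.5]{S}, where $m>2\alpha$ is required.

\subsubsection{Radially homogeneous solutions}
For solutions of the form
\begin{equation}\label{eq:ansatz}
\rho=P(t,\theta),\qquad\Omega=g(t,\theta),\qquad\psi=r^2G(t,\theta),
\end{equation}
with $P,g,G$ all $m$-fold symmetric, \eqref{eq:vort} reduces to the system derived in \cite{S}:
\begin{equation}\label{eq:1d}
\begin{rcases}
\partial_tP+2GP'=0\\
\partial_tg+2Gg'=-(4G^2+G'^2)P'\\
(PG')'+4PG=g.
\end{rcases}
\end{equation}
Our main result is the following.

\begin{theorem}[Global existence]\label{thm:gwp}
Let $g_0\in C_m^{1,\gamma}(\Sone)$ be odd, let $P_0\in C_m^{2,\gamma}(\Sone)$ be even and positive, and assume that $m>4\sqrt{\alpha(P_0)}$. Then \eqref{eq:vort} with data $\rho_0=P_0(\theta)$, $\Omega_0=g_0(\theta)$ has a unique global solution satisfying \eqref{eq:class} for every $T>0$. This solution has the form \eqref{eq:ansatz}, and $(P,g)$ is the unique solution of \eqref{eq:1d} with these data and this regularity. Moreover,
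\[
\sup_{t\ge0}\|G(t)\|_{C^1(\Sone)}<\infty.
\]
\end{theorem}

This contains \cite[Theorems 1.12 and 1.13]{S}. There it is also assumed that $P_0$ is monotone on $[0,\pi/m]$ (hypothesis H2), that $P_0$ is constant near $\pi/m$ (hypothesis H3), and, for the statement in $\RR^2$, that $m>2\alpha(P_0)$. The removal of H3 is conjectured in \cite[Figure 1.1]{S}.

The idea of the proof is as follows. Let $D=\partial_t+2G\partial_\theta$, let $\omega=G''+4G$ be the vorticity, and let $p=r^2q(t,\theta)$ be the pressure. Then
\[
Dg=-(4G^2+G'^2)P',\qquad D(P\omega)=-\frac{2q}{P}\,P',\qquad g-P\omega=P'G'.
\]
We show that $q\le0$. Along a trajectory, $g$ and $P\omega$ therefore move in opposite directions, and each is bounded in terms of the data and their difference $P'G'$. This gives a \emph{linear} differential inequality for $G'$ in the variable $\theta$. Its coefficient is $|P'|/P$, whose integral is conserved.

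\begin{remark}
The energy argument of Section~\ref{sec:ell} adapts the method of Piccinini and Spagnolo \cite{PS} for the H\"older continuity of solutions of planar elliptic equations. The sign of $q$ has a precursor in \cite{EMS}. For constant density and $m\ge4$, an explicit kernel is used there to show that $DG'\le G'^2$, which in our notation reads $q\le2PG^2$. Our proof uses two classical devices of Sturm--Liouville theory instead of a kernel: the Riccati substitution and Picone's completion of the square.
\end{remark}

\subsection{Outline of the paper}
Theorem~\ref{thm:ell} is proved in Section~\ref{sec:ell}, and Theorem~\ref{thm:lwp} follows by contraction in Section~\ref{sec:lwp}. Section~\ref{sec:hom} contains the sign of the pressure, the resulting bound on $G$, and the proof of Theorem~\ref{thm:gwp}. Apart from elementary analysis, we rely only on the interior Schauder estimate \eqref{eq:schauder} and the H\"older transport estimate \eqref{eq:transport}.

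\section{Solvability of the elliptic problem}\label{sec:ell}
We recall the interior estimate \cite[Chapters 6 and 8]{GT}. Let $U'\Subset U$ be bounded open sets, let $\rho\in C^{k+1,\gamma}(\overline U)$ with $\rho\ge c_0>0$, and let $f\in C^{k,\gamma}(\overline U)$. Every weak solution $\psi\in H^1(U)$ of $\nabla\cdot(\rho\nabla\psi)=f$ satisfies
\begin{equation}\label{eq:schauder}
\|\psi\|_{C^{k+2,\gamma}(\overline{U'})}\le C\big(\|\psi\|_{L^2(U)}+\|f\|_{C^{k,\gamma}(\overline U)}\big),
\end{equation}
where $C$ depends on $U,U',k,\gamma,c_0$ and a bound for $\|\rho\|_{C^{k+1,\gamma}(\overline U)}$.

For the rest of the section, $\rho$ and $f$ are as in Theorem~\ref{thm:ell}. Set
\[
N=\|f\|_{L^\infty},\qquad\nu=m\sqrt{c_0/c_1}>2.
\]

\subsection{An energy inequality}
\begin{lemma}\label{lem:energy}
Let $\psi\in H^1(B_R)$ be an $m$-fold symmetric weak solution of $\nabla\cdot(\rho\nabla\psi)=f$, and let $y(r)=\big(\int_{B_r}\rho|\nabla\psi|^2\big)^{1/2}$. Then, with $C=C(\nu,c_0)$,
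\begin{equation}\label{eq:decay}
y(r)\le(r/R)^\nu y(R)+CNr^2,\qquad0<r\le R.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:schauder}, $\psi$ is $C^2$ in $B_R\setminus\{0\}$. Let $0<r<R$ and let $\bar\psi$ be the mean of $\psi$ on $\partial B_r$. Testing the equation with $\psi-\bar\psi$ on $B_r$ gives
\[
y(r)^2=\int_{\partial B_r}\rho(\psi-\bar\psi)\partial_r\psi-\int_{B_r}f(\psi-\bar\psi).
\]
On $\partial B_r$, the function $\psi-\bar\psi$ has only Fourier modes of order at least $m$. Hence
\[
\int_{\partial B_r}\rho(\psi-\bar\psi)^2\le\frac{c_1}{m^2}\int_{\partial B_r}(\partial_\theta\psi)^2\le\frac{r^2}{\nu^2}\int_{\partial B_r}\rho\,(r^{-1}\partial_\theta\psi)^2.
\]
By Cauchy--Schwarz, the boundary term is at most $\frac r{2\nu}\int_{\partial B_r}\rho|\nabla\psi|^2=\frac r{2\nu}\frac{\mathrm d}{\mathrm dr}y^2$. The Poincar\'e inequality for functions with zero mean on the boundary, rescaled from $B_1$, gives
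\begin{equation}\label{eq:poincare}
\|\psi-\bar\psi\|_{L^1(B_r)}\le Cr^2y(r).
\end{equation}
Wherever $y>0$ we therefore have $y\le\frac r\nu\frac{\mathrm dy}{\mathrm dr}+CNr^2$, that is,
\[
\frac{\mathrm d}{\mathrm dr}\big(r^{-\nu}y\big)\ge-C\nu Nr^{1-\nu}.
\]
If $y(r)=0$, there is nothing to prove. Otherwise $y>0$ on $[r,R]$, and integration over this interval gives \eqref{eq:decay} because $\nu>2$.
\end{proof}

\subsection{Uniqueness and existence}
\begin{proof}[Proof of Theorem~\ref{thm:ell}]
The difference of two solutions has zero source and $y(R)=O(R^2)$. Letting $R\to\infty$ in \eqref{eq:decay} shows that it is constant. It vanishes at the origin, so it is zero.

For existence, let $\psi_n\in H^1_0(B_n)$ be the Lax--Milgram solution in $B_n$. It is $m$-fold symmetric by uniqueness. Testing with $\psi_n$ and using \eqref{eq:poincare} gives $y_n(n)\le CNn^2$. Then \eqref{eq:decay} gives $y_n(r)\le CNr^2$ for all $r\le n$. After we subtract the means over $B_1$, a subsequence converges weakly in $H^1_{\rm loc}(\RR^2)$ to an $m$-fold symmetric solution $\psi$ with
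\[
\|\nabla\psi\|_{L^2(B_r)}\le CNr^2\qquad\text{for all }r>0.
\]
For $\lambda>0$, the function $\psi^\lambda=\lambda^{-2}\psi(\lambda\,\cdot)$ solves the equation with coefficient $\rho(\lambda\,\cdot)$ and source $f(\lambda\,\cdot)$, and $\|\nabla\psi^\lambda\|_{L^2(B_4)}\le CN$. Apply \eqref{eq:schauder} on $\{\frac12<|x|<4\}$ to $\psi^\lambda$ minus its mean over $B_4$. With Poincar\'e's inequality, this yields
\[
\|\nabla\psi^\lambda\|_{C^{k+1,\gamma}(A)}\le C\|f\|_k\qquad\text{for all }\lambda>0.
\]
In particular $|\nabla\psi(x)|\le C\|f\|_k|x|$. Thus $\psi$ has a limit at the origin, and after subtracting it we have $|\psi(x)|\le C\|f\|_k|x|^2$. Now $\|\psi^\lambda\|_{C^{k+2,\gamma}(A)}\le C\|f\|_k$ for all $\lambda$, which is \eqref{eq:ell} by \eqref{eq:norms}.
\end{proof}

\section{Local well-posedness}\label{sec:lwp}
Write $\psi=r^2G(t,s,\theta)$. On the cylinder, with $\nabla=(\partial_s,\partial_\theta)$, the system \eqref{eq:vort} reads
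\begin{equation}\label{eq:cyl}
\partial_t\rho+V\cdot\nabla\rho=0,\qquad\partial_t\Omega+V\cdot\nabla\Omega=S,\qquad\LL_\rho G=\Omega,
\end{equation}
where
\begin{gather*}
V=\big(-\partial_\theta G,\,(\partial_s+2)G\big),\qquad
S=\tfrac12\partial_s\rho\,\partial_\theta|V|^2-\tfrac12\partial_\theta\rho\,(\partial_s+2)|V|^2,\\
\LL_\rho G=(\partial_s+2)\big(\rho(\partial_s+2)G\big)+\partial_\theta(\rho\,\partial_\theta G).
\end{gather*}
No weights remain. For functions independent of $s$, \eqref{eq:cyl} is \eqref{eq:1d}. Theorem~\ref{thm:ell} says that $\LL_\rho:C_m^{k+2,\gamma}(\Sigma)\to C_m^{k,\gamma}(\Sigma)$ is an isomorphism, and it bounds the inverse. (If $G\in C^{2,\gamma}(\Sigma)$ and $\LL_\rho G=f$, then $r^2G$ is a weak solution across the origin, because its gradient is $O(r)$.)

\subsection{The transport estimate}
Let $j\in\{0,1,2\}$. Suppose that $V$ and $S$ are continuous on $[0,T]\times\Sigma$ and that $\|V(t)\|_{\max\{j,1\}}\le K$. The solution of $\partial_tf+V\cdot\nabla f=S$ satisfies
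\begin{equation}\label{eq:transport}
\|f(t)\|_j\le C_0e^{C_0Kt}\Big(\|f(0)\|_j+t\sup_{\tau\le t}\|S(\tau)\|_j\Big),\qquad C_0=C_0(\gamma)\ge1.
\end{equation}
This is the classical H\"older estimate; see \cite[Theorem 3.14]{BCD}. It follows from the chain rule and the formula $f(t)=f(0)\circ\Phi_{0,t}+\int_0^tS(\tau)\circ\Phi_{\tau,t}\dd\tau$, where $\Phi_{\tau,t}$ is the flow of $V$ from time $t$ to time $\tau$. Indeed, Gr\"onwall's lemma bounds $\nabla\Phi_{\tau,t}$ by $Ce^{CK|t-\tau|}$ in $L^\infty$, and also in $C^{j-1,\gamma}$ when $j\ge1$.

\subsection{Local existence and uniqueness}
\begin{proof}[Proof of Theorem~\ref{thm:lwp}]
We use the standard scheme of a bound in a high norm and a contraction in a low norm. Let $c_0=\inf\rho_0$, $c_1=\sup\rho_0$, and
\[
\|(\rho,\Omega)\|_{\rm hi}=\|\rho\|_2+\|\Omega\|_1,\qquad\|(\rho,\Omega)\|_{\rm lo}=\|\rho\|_1+\|\Omega\|_0.
\]
Fix $R\ge2C_0\|(\rho_0,\Omega_0)\|_{\rm hi}$. Let $\mathcal B$ be the set of $m$-fold symmetric pairs with $c_0\le\rho\le c_1$ and $\|(\rho,\Omega)\|_{\rm hi}\le R$, with the metric given by the low norm. H\"older norms are lower semicontinuous under uniform convergence, so $\mathcal B$ is complete.

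A pair in $\mathcal B$ determines $G=\LL_\rho^{-1}\Omega$, and hence $V$ and $S$. By Theorem~\ref{thm:ell} with $k=1$,
\begin{equation}\label{eq:hi}
\|G\|_3+\|V\|_2+\|S\|_1\le C_R.
\end{equation}
For two pairs, write $\delta f=f_1-f_2$. Then $\LL_{\rho_1}\delta G=\delta\Omega-\LL_{\delta\rho}G_2$, so the case $k=0$ gives
\begin{equation}\label{eq:lo}
\|\delta V\|_1+\|\delta S\|_0\le C_R\|(\delta\rho,\delta\Omega)\|_{\rm lo}.
\end{equation}

Given $(\rho,\Omega)\in C([0,T];\mathcal B)$, define $\Gamma(\rho,\Omega)=(\tilde\rho,\tilde\Omega)$ by solving
\[
\partial_t\tilde\rho+V\cdot\nabla\tilde\rho=0,\qquad\partial_t\tilde\Omega+V\cdot\nabla\tilde\Omega=S
\]
with data $(\rho_0,\Omega_0)$. The new pair is $m$-fold symmetric, and $c_0\le\tilde\rho\le c_1$. By \eqref{eq:transport} and \eqref{eq:hi}, its high norm is at most $e^{C_RT}(R/2+C_RT)$, which is at most $R$ for small $T$. Its time derivative is bounded, so it is Lipschitz in time with values in $L^\infty$. Interpolation now gives the continuity in \eqref{eq:class}. In particular, $\Gamma$ maps $C([0,T];\mathcal B)$ into itself.

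The difference of two images vanishes at $t=0$ and satisfies
\[
(\partial_t+V_1\cdot\nabla)\delta\tilde\rho=-\delta V\cdot\nabla\tilde\rho_2,\qquad
(\partial_t+V_1\cdot\nabla)\delta\tilde\Omega=\delta S-\delta V\cdot\nabla\tilde\Omega_2.
\]
Apply \eqref{eq:transport} with $j=1$ and $j=0$, respectively. By \eqref{eq:lo},
\[
\sup_{t\le T}\|(\delta\tilde\rho,\delta\tilde\Omega)\|_{\rm lo}\le C_RTe^{C_RT}\sup_{t\le T}\|(\delta\rho,\delta\Omega)\|_{\rm lo}.
\]
So $\Gamma$ is a contraction for some $T=T(R,\gamma,m,c_0,c_1)>0$. Its fixed point solves \eqref{eq:cyl} and satisfies \eqref{eq:class}.

Finally, any solution in the class \eqref{eq:class} has $c_0\le\rho\le c_1$, since $\rho$ is transported by a bounded Lipschitz field on $\Sigma$. Given two solutions with the same data, take $R$ to be $2C_0$ times a common bound for their high norms. Both are fixed points of $\Gamma$ on $[0,T]$, so they agree there. Repeating this in steps of length $T$ proves uniqueness.
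\end{proof}

\section{Radially homogeneous solutions}\label{sec:hom}
Let $(P_0,g_0)$ be as in Theorem~\ref{thm:gwp}, and put $c_0=\min P_0$, $c_1=\max P_0$ and $L=\pi/m$. Theorem~\ref{thm:lwp} gives a maximal solution on an interval $[0,T_*)$. If $T_*<\infty$, then its high norm is unbounded, since otherwise we could restart it close to $T_*$.

The system \eqref{eq:cyl} and the data are invariant under translations in $s$ and under the reflection $(\rho,\Omega,G)(s,\theta)\mapsto(\rho,-\Omega,-G)(s,-\theta)$. By the uniqueness in Theorems~\ref{thm:ell} and~\ref{thm:lwp}, so is the solution. It therefore has the form \eqref{eq:ansatz} and solves \eqref{eq:1d}, with $P$ even and $g,G$ odd. As $G$ is also $2L$-periodic,
\[
G(t,0)=G(t,L)=0.
\]
Thus the flow of $2G$ preserves $[0,L]$, and it suffices to work on this interval.

The solution is regular enough for the computations below. Indeed, Theorem~\ref{thm:ell}, with $\beta<\gamma$ in place of $\gamma$, gives $G\in C_tC^{3,\beta}$. The transport equations then give $P\in C^1_tC^{1,\beta}$ and $g\in C^1_tC^{0,\beta}$. Hence $t\mapsto\LL_{P(t)}$ is a $C^1$ curve of isomorphisms from $C_m^{2,\beta}$ to $C_m^{0,\beta}$, and $G=\LL_P^{-1}g\in C^1_tC^{2,\beta}$.

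\subsection{The pressure}
Set $D=\partial_t+2G\partial_\theta$ and
\begin{equation}\label{eq:defs}
v=G',\qquad\omega=v'+4G,\qquad F=-2DG,\qquad q=\tfrac12P\,(Dv-v^2+4G^2).
\end{equation}
The last formula is the radial component of the momentum equation with $p=r^2q$, but we simply take it as the definition of $q$. Note that $g=P\omega+P'v$, and that $F$ vanishes at $0$ and $L$.

\begin{lemma}\label{lem:identities}
We have
\begin{equation}\label{eq:Fq}
F'=-\frac{4q}{P}-6v^2+8G^2,\qquad q'=P(F+4Gv),
\end{equation}
and
\begin{equation}\label{eq:three}
D(P')=-2vP',\qquad Dg=-(v^2+4G^2)P',\qquad D(P\omega)=-\frac{2q}{P}\,P'.
\end{equation}
\end{lemma}

\begin{proof}
We use $DP=0$ and the commutation rule $(Df)'=D(f')+2vf'$. The rule gives the formula for $D(P')$, and the formula for $Dg$ is part of \eqref{eq:1d}. It also gives $F'=-2Dv-4v^2$, which is the first identity in \eqref{eq:Fq} by the definition of $q$.

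Next, $2q=D(Pv)-P(v^2-4G^2)$ and $(Pv)'=g-4PG$. Therefore
\begin{align*}
2q'&=Dg-4P\,DG+2v(Pv)'-P'(v^2-4G^2)-2Pvv'+8PGv\\
&=\big[Dg+(v^2+4G^2)P'\big]+2PF+8PGv,
\end{align*}
and the bracket vanishes. Finally, $D(P'v)=P'(Dv-2v^2)=P'(2q/P-v^2-4G^2)$. Subtracting this from $Dg$ gives $D(P\omega)$.
\end{proof}

\begin{lemma}\label{lem:sign}
At every time, $q\le0$ on $[0,L]$.
\end{lemma}

\begin{proof}
Fix the time. We use only \eqref{eq:Fq}, the vanishing of $F$ and $G$ at both endpoints, the bounds $c_0\le P\le c_1$, and $m^2\ge16c_1/c_0$. On $(0,L)$, define
\[
a=\frac m2\tan\frac{m\theta}2,\qquad\kappa=m\cot m\theta,
\]
so that
\[
a'=\frac{m^2}4+a^2,\qquad\kappa'=-m^2-\kappa^2,\qquad a(a+\kappa)=\frac{m^2}4.
\]
Let $z$ solve
\[
z'=\frac4P+Pz^2,\qquad z(0)=0.
\]
Since $m^2/(4c_1)\ge4/c_0$, the function $a/c_1$ is a supersolution. Thus $z$ exists on $[0,L)$ and is positive on $(0,L)$, and $b:=Pz$ satisfies $0\le b\le a$.

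Consider $Y=F+zq+2\kappa G^2$. By \eqref{eq:Fq} and the equation for $z$,
\[
(F+zq)'=b(F+zq)-6v^2+4bGv+8G^2.
\]
Adding $(2\kappa G^2)'$ and completing the square in $v$, we find
\begin{align*}
Y'-bY&=-6v^2+4(b+\kappa)Gv+\big(8-2m^2-2\kappa(b+\kappa)\big)G^2\\
&\le\Big(8-2m^2+\tfrac23(b+\kappa)(b-2\kappa)\Big)G^2.
\end{align*}
The product $(b+\kappa)(b-2\kappa)$ is convex in $b$. It equals $-2\kappa^2$ at $b=0$ and $\frac34m^2-2(a+\kappa)^2$ at $b=a$, so it is at most $\frac34m^2$. Hence
\[
Y'-bY\le\big(8-\tfrac32m^2\big)G^2\le0.
\]
Since $F(0)=z(0)=0$ and $G=O(\theta)$, we have $Y\to0$ as $\theta\to0$. It follows that
\begin{equation}\label{eq:left}
F+zq+2\kappa G^2\le0\qquad\text{on }(0,L).
\end{equation}

The properties we used are preserved when $(P,q,G,F)(\theta)$ is replaced by $(P,q,-G,-F)(L-\theta)$. Apply \eqref{eq:left} to these reflected functions and evaluate at $L-\theta$. Since $\kappa(L-\theta)=-\kappa(\theta)$, we obtain a function $\tilde z>0$ such that
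\[
-F+\tilde zq-2\kappa G^2\le0\qquad\text{on }(0,L).
\]
The sum of the two inequalities is $(z+\tilde z)q\le0$. So $q\le0$ on $(0,L)$, and on $[0,L]$ by continuity.
\end{proof}

\subsection{A priori estimates}
Let $\omega_0=\omega(0,\cdot)$ and define
\[
M=\max\big\{\|g_0\|_{L^\infty},\|P_0\omega_0\|_{L^\infty}\big\},\qquad\Lambda=\int_0^L\frac{|P_0'|}{P_0}\dd\theta.
\]
Since $P$ is transported by diffeomorphisms of $[0,L]$, we have $\int_0^L|P'|/P\dd\theta=\Lambda$ at all times.

\begin{proposition}\label{prop:apriori}
For $0\le t<T_*$,
\begin{equation}\label{eq:squeeze}
|P\omega|\le M+|P'|\,v_-
\end{equation}
and
\begin{equation}\label{eq:uniform}
\|G(t)\|_{L^\infty}\le L\|v(t)\|_{L^\infty},\qquad\|v(t)\|_{L^\infty}\le\frac{\pi Me^\Lambda}{c_0}.
\end{equation}
\end{proposition}

\begin{proof}
Fix a trajectory in $[0,L]$. By the first identity in \eqref{eq:three}, there is a constant $\sigma\in\{-1,1\}$ such that $\sigma P'=|P'|$ along it. By the other two identities and Lemma~\ref{lem:sign}, $\sigma g$ is nonincreasing and $\sigma P\omega$ is nondecreasing along it. Therefore
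\[
-M\le\sigma P\omega=\sigma g-|P'|v\le M+|P'|v_-,
\]
which is \eqref{eq:squeeze}.

Now fix $t$ and set $K=M/c_0+4\|G(t)\|_{L^\infty}$. Since $v'=\omega-4G$, \eqref{eq:squeeze} gives
\begin{equation}\label{eq:vprime}
|v'|\le K+\frac{|P'|}{P}\,v_-.
\end{equation}
By Rolle's theorem, $v(\theta_*)=0$ for some $\theta_*\in(0,L)$. Where $v>0$, \eqref{eq:vprime} says that $|v'|\le K$, so $v_+(\theta)\le K|\theta-\theta_*|$. From $G(\theta)=\int_0^\theta v=-\int_\theta^Lv$ we obtain
\[
\|G\|_{L^\infty}\le\int_0^Lv_+\dd\theta\le\tfrac12KL^2,\qquad\text{and so}\qquad K\le\frac M{c_0}+2L^2K.
\]
The integer $m$ exceeds $4$, so $L\le\pi/5$ and $2L^2<\frac45$. Thus $K\le5M/c_0$. Gr\"onwall's lemma in $\theta$, applied to \eqref{eq:vprime} on each side of $\theta_*$, now gives
\[
\|v\|_{L^\infty}\le KLe^\Lambda\le\frac{\pi Me^\Lambda}{c_0}.
\]
The bound on $G$ in \eqref{eq:uniform} follows from $G(t,0)=0$.
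\end{proof}

\subsection{Proof of Theorem~\ref{thm:gwp}}
Suppose that $T_*<\infty$. In this paragraph, ``bounded'' means bounded uniformly on $[0,T_*)$. By \eqref{eq:uniform}, $G$ and $v$ are bounded. Then $P'$ is bounded because $D(P')=-2vP'$, and $v'$ is bounded by \eqref{eq:vprime}. So $G$ is bounded in $C^2(\Sone)$, and in particular $\|G\|_1$ is bounded.

Let $j\in\{1,2\}$, and assume that $\|G\|_j$ is bounded. The estimate \eqref{eq:transport} for the field $(0,2G)$ bounds $\|P\|_j$. The source $-(4G^2+v^2)P'$ is then bounded in $C^{j-1,\gamma}$, so \eqref{eq:transport} also bounds $\|g\|_{j-1}$. Theorem~\ref{thm:ell} now bounds $\|G\|_{j+1}$. Taking $j=1$ and then $j=2$, we find that $\|P\|_2+\|g\|_1$ is bounded. This contradicts the maximality of $T_*$.

Hence $T_*=\infty$, and \eqref{eq:uniform} gives the uniform bound on $G$. Uniqueness for \eqref{eq:vort} is part of Theorem~\ref{thm:lwp}. It implies uniqueness for \eqref{eq:1d}, whose solutions are the $s$-independent solutions of \eqref{eq:cyl}. \qed

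\begin{remark}
The identities \eqref{eq:defs} and \eqref{eq:Fq} contain the radial and angular components of the momentum equation, so these solutions satisfy \eqref{eq:euler} with $p=r^2q$. By \eqref{eq:uniform}, $|u(t,x)|\le C|x|$ with $C$ independent of time, and $P'$, $\omega$ and $g$ grow at most exponentially. The reflection symmetry entered through the conditions $G(t,0)=G(t,L)=0$. We do not know whether Theorem~\ref{thm:gwp} holds without it.
\end{remark}

\end{document}
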